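# The MMSE uplink in spatial networks: a strong law, Gaussian fluctuations and an outage exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Govindasamy, Bliss and Staelin proved that the normalized signal-to-interference ratio (SIR) of an $N$-antenna MMSE receiver in a power-controlled cellular uplink converges in probability, assuming Rayleigh fading and $cN$ interferers with $2<c<\infty$. We prove almost sure convergence in the full range $1<c\le\infty$, which includes the infinite network. The result holds for any centred fading law of finite variance. It also holds for stationary ergodic configurations of positions and powers, under a moment condition when $c=\infty$. For hexagonal and Poisson cells we prove a central limit theorem with explicit variance. For Poisson cells with Rayleigh fading and uncapped channel inversion we find the exact deep-outage exponent. The dependence between transmit powers does not affect the limit, but it changes both the variance and the exponent.

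## 1. Previous results and what is new

A receiver with $N$ antennas sits at the origin. Interferer $i$ is at $x_i\in\mathbb R^2$, transmits with power $P_i>0$, and has fading vector $g_i\in\mathbb C^N$. The desired user has fading vector $g_0$. Fix a path-loss exponent $\alpha>2$ and write $\gamma=\alpha/2$, $\delta=2/\alpha$. The output SIR of the linear MMSE receiver, per unit of received signal power, and its normalization are
$$
Z_N=g_0^*\Big(\sum_{i\ge1}P_i|x_i|^{-\alpha}g_ig_i^*\Big)^{-1}g_0,\qquad \beta_N=N^{-\gamma}Z_N .
$$

**First-order limits.** Theorem 1 of Govindasamy, Bliss and Staelin [1] gives convergence of $\beta_N$ in probability for Rayleigh fading and $cN$ independent uniform interferers, $2<c<\infty$, with hexagonal or Poisson cells. Almost sure limits for an ad hoc model with finite $c$ appear in [2].

Govindasamy [3] proved convergence in probability for continuous i.i.d. fading and on/off interferers satisfying an asymptotic independence condition. The ratio of active interferers to antennas there is finite and exceeds 1. Further cellular models are treated in [4]. Govindasamy and Bergel [5] proved convergence in probability for an infinite Poisson field with equal powers and Rayleigh fading. They also allow cooperating base stations, which we do not consider.

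**Distributions.** For Rayleigh fading there are exact formulas for fixed, Poisson and Cox interferers [6, 7, 8]. In a homogeneous Poisson field with independent powers they show that $Z_N^\delta$ has a gamma law, which gives a central limit theorem in that case. For Poisson cells they leave an unevaluated expectation over the base stations. The dependence between powers that causes this difficulty is commonly removed by approximation, as in [9].

The central limit theorems of Tse and Zeitouni [10] and Kammoun et al. [11] assume positive noise, bounded powers, and a number of interferers comparable to $N$. Here there is no noise, the normalized received powers are unbounded, and there may be infinitely many of them. Related infinite-dimensional deterministic equivalents, under strong concentration assumptions, are in [12].

**New results.**

1. Theorem 1 is a strong law for $1<c\le\infty$. It contains the theorem of [1] and also covers ergodic networks with no mixing assumption. For ergodic networks it gives the exact condition for a finite positive limit in probability.
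2. Theorem 2 gives the $N^{-1/2}$ fluctuations for non-Gaussian fading in both cellular models of [1], without approximating the dependence between powers.
3. Theorem 3 gives the exact deep-outage exponent for Poisson cells without a power cap. The independent-power approximation gives an infinite exponent instead.

## 2. Models and statements

### Fading

The vector $g_i$ consists of the first $N$ entries of column $i$ of an array $(\xi_{ki})_{k\ge1,i\ge0}$. The entries are i.i.d. copies of a complex random variable $\xi$ with
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,$$
and are independent of the positions and powers.

We set $Z_N=\infty$ if the interference matrix is singular. With infinitely many interferers, $Z_N$ is the decreasing limit over finite subnetworks.

### Geometry

Let $\rho$ be the density of interferers, and put
$$s(x)=\pi\rho|x|^2,\qquad W_i=\pi\rho P_i^\delta .$$
The received power from interferer $i$ is then $(W_i/s(x_i))^\gamma$. The network occupies the window $\{s(x)\le n\}$, where $n=n_N\in\mathbb N\cup\{\infty\}$ and $c_N=n/N\to c$. Unless stated otherwise, $1<c\le\infty$.

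Each of the following models comes with a typical mark $W$.

**(Erg)** The interferers are the points in the window of a stationary ergodic marked point process of intensity $\rho$. The variable $W$ has the Palm mark distribution. Finitely many points may be added or removed, provided none is placed at the origin.

In the other three models the interferers are $n$ independent uniform points of the window if $n<\infty$, and a Poisson process of intensity $\rho$ if $n=\infty$. Fix
$$w(r)=\min(w_0r^\theta,w_{\max}),\qquad w_0>0,\quad 0\le\theta\le2,\quad 0<w_{\max}\le\infty .$$
This is fractional power control with an optional cap. The rule in [1] is $\theta=2$.

**(Hex)** The base stations form a hexagonal lattice $\Pi\ni0$. With $D(x)=\operatorname{dist}(x,\Pi)$, the marks are $W_i=w(D(x_i))$. Here $W=w(|X|)$, with $X$ uniform in the cell of the origin.

**(Poi)** As in (Hex), but $\Pi$ is an independent Poisson process of intensity $\lambda$, together with the origin. Here $W=w(D)$, where $\mathbb P(D>r)=e^{-\lambda\pi r^2}$.

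**(Ind)** The marks are independent copies of the $W$ of (Poi), independent of the positions. This is the independent-power approximation of (Poi).

### The limit

Define
$$
f(x)=\frac{x}{1+x},\qquad F_z(u,w)=f\big(z(w/u)^\gamma\big),\qquad \ell_c(z)=\int_0^c\mathbb EF_z(u,W)\,du .
$$
Suppose $c<\infty$ or $\mathbb EW<\infty$. Then $\ell_c$ is $C^1$ on $(0,\infty)$, has positive derivative, and increases from $0$ to $c$. Define $\beta=\beta(c)$ and $v$ by
$$\ell_c(\beta)=1,\qquad v=\beta\ell_c'(\beta).$$
For finite $c$, a change of variables turns the first equation into the one derived in Appendix A of [1]. (In the statement of Theorem 1 there, the second term carries an extra factor $2\pi\rho$.)

Since $\ell_\infty(z)=z^\delta\,\mathbb EW\,\pi\delta/\sin\pi\delta$, for $c=\infty$ we have
$$
\beta=\Big(\frac{\alpha\sin(2\pi/\alpha)}{2\pi^2\rho\,\mathbb EP^{2/\alpha}}\Big)^{\alpha/2},\qquad v=\frac2\alpha .
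$$

**Theorem 1 (strong law).**

(a) In (Hex), (Poi) and (Ind), $\beta_N\to\beta(c)$ almost surely for every $c\in(1,\infty]$. The same holds in (Erg) if $c<\infty$ or $\mathbb E[W\log^+W]<\infty$.

(b) In (Erg) with $c=\infty$ and $\mathbb EW<\infty$, $\beta_N\to\beta(\infty)$ in probability.

(c) In (Erg), $\beta_N\to\infty$ almost surely if $c\le1$. If $c=\infty$ and $\mathbb EW=\infty$, then $\beta_N\to0$ almost surely.

For the fluctuations, assume $\mathbb E|\xi|^4<\infty$ and one of two cases: either $\mathbb E\xi^2=0$, and we put $b=1$, or $\xi$ is real, and we put $b=2$. Let $\kappa=\mathbb E|\xi|^4-1-b$. Rayleigh fading has $b=1$ and $\kappa=0$.

**Theorem 2 (central limit theorem).** Under these assumptions, in (Hex), (Poi) and (Ind), for every $c\in(1,\infty]$,
$$
\sqrt N\Big(\frac{\beta_N}{\beta(c_N)}-1\Big)\Rightarrow\mathcal N(0,\Sigma^2),\qquad
\Sigma^2=\kappa+\frac{b-1}{v}+\frac{1-1/c+\tau^2}{v^2}.
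$$
In (Hex) and (Ind), $\tau^2=0$. In (Poi), with $\varphi_u(r)=F_\beta(u,w(r))$,
$$
\tau^2=\rho\int_0^c\!\int_0^\infty\!\!\int_0^\infty\Gamma(r,r')\,d\varphi_u(r)\,d\varphi_u(r')\,du, \tag{1}
$$
where
$$
\Gamma(r,r')=e^{-\lambda\pi(r^2+r'^2)}\int_{\mathbb R^2}\big(e^{\lambda|B(0,r)\cap B(y,r')|}-1\big)\,dy .
$$
In particular, $\tau^2>0$ in (Poi) whenever $\theta>0$.

For example, take Rayleigh fading, $c=\infty$, $\theta=2$ and no cap. Then $\Sigma^2=\alpha^2/4$ in (Hex) and (Ind). In (Poi), $\varphi_u(r)$ depends only on $\alpha$, $u$ and $\lambda r^2$. Rescaling (1) therefore gives
$$\Sigma^2=\frac{\alpha^2}{4}\Big(1+K_\alpha\frac\rho\lambda\Big),$$
where $K_\alpha>0$ depends only on $\alpha$. The independent-power approximation thus underestimates the variance by a factor that grows linearly with the number of users per cell.

**Theorem 3 (outage exponent).** Assume Rayleigh fading, $n=\infty$ and $\theta=2$. Let $z_N\to\infty$ with $z_N=o(N^{\alpha/2})$. In (Poi) without a cap,
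$$
\lim_{N\to\infty}\frac1N\log\mathbb P(Z_N\le z_N)=-\log\Big(1+\frac\lambda\rho\Big).
$$
In (Hex), in (Ind), and in (Poi) with a finite cap, the limit is $-\infty$.

We do not claim that the logarithm in Theorem 1(a) is optimal. Theorem 3 is proved only for Rayleigh fading.

Throughout, $C$ denotes constants independent of $N$ and of the index of an interferer.

## 3. Quadratic forms and the smallest eigenvalue

Let $g\in\mathbb C^N$ have i.i.d. entries distributed as $\xi$.

**Lemma 4.** Let $B\succeq0$ be deterministic.

(i) If $\mathbb E|\xi|^4<\infty$, then $\operatorname{Var}(g^*Bg)\le C\operatorname{tr}B^2$.

(ii) For every $\varepsilon>0$ we can write $g^*Bg-\operatorname{tr}B=X+Y$, with $\mathbb E|X|\le\varepsilon\operatorname{tr}B$ and $\mathbb EY^2\le C_\varepsilon\operatorname{tr}B^2$.

(iii) Suppose the sequence $B_N\succeq0$ is independent of $(\xi_{k0})_k$ and $\limsup N\|B_N\|<\infty$ almost surely. Then $g_0^*B_Ng_0-\operatorname{tr}B_N\to0$ almost surely.

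*Proof.* Part (i) follows by expanding the square.

By truncating, centring and rescaling, write $\xi=\xi'+\xi''$. Here $\xi'$ is bounded and centred with variance 1, and $\eta=\|\xi''\|_2$ is as small as we like. Split $g=g'+g''$ accordingly, and put
$$X=g^*Bg-g'^*Bg',\qquad Y=g'^*Bg'-\operatorname{tr}B .$$
Cauchy–Schwarz gives $\mathbb E|X|\le(2\eta+\eta^2)\operatorname{tr}B$, and (i) applies to $Y$. This proves (ii).

For (iii), condition on $(B_N)$. For bounded entries, $\mathbb EY^4\le C(\operatorname{tr}B_N^2)^2=O(N^{-2})$ by [13, Lemma B.26]. Hence $Y\to0$ almost surely. Also $|X|\le\|B_N\|(2\|g'\|\|g''\|+\|g''\|^2)$. By the strong law of large numbers,
$$\limsup|X|\le(2\eta+\eta^2)\limsup N\|B_N\| .$$
Let $\eta\to0$. ∎

The next lemma uses the barrier method of Batson, Spielman and Srivastava, as developed for random matrices in [14, 15, 16]. We include a proof because we need complex entries with only two moments, every ratio above 1, and an exponential bound.

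**Lemma 5.** For every $c_0>1$ there are $a,\eta>0$ such that, for all large $N$ and $k=\lceil c_0N\rceil$,
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_{i=1}^k g_ig_i^*\Big)<aN\Big)\le e^{-\eta N}.$$

*Proof.* Choose $\phi$ large and $\varepsilon$ small so that
$$2a:=\frac{c_0(1-\varepsilon)^2}{1+\phi}-\frac1\phi>0 .$$
For $B\succ0$ with $\operatorname{tr}B\le\phi$, put
$$U=\frac{g^*B^2g}{\operatorname{tr}B^2},\qquad R=\frac{U}{1+g^*Bg}.$$
The variables $U$ have mean 1. By Lemma 4(ii) they are uniformly integrable over all $N$ and $B$. Fix $K$ with $\mathbb E\min(U,K)\ge1-\varepsilon/2$ for all of them.

We claim that there are constants $h\in(0,\varepsilon/K]$ and $M$ such that
$$
Y=\begin{cases}\min(R,K),&\|B\|\le h,\\ \min(MR,K),&\|B\|>h\end{cases}
\qquad\text{satisfies}\qquad \mathbb EY\ge\frac{1-\varepsilon}{1+\phi}. \tag{2}
$$
In the first case, the inequality $(1+\phi)/(1+x)\ge1-(x-\phi)_+$ gives
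$$(1+\phi)\mathbb EY\ge1-\varepsilon/2-K\,\mathbb E|g^*Bg-\operatorname{tr}B| .$$
Since $\operatorname{tr}B^2\le h\phi$, Lemma 4(ii) makes the last term at most $\varepsilon/2$ for small $h$.

In the second case, $Y\ge\min(U,K)$ unless $1+g^*Bg>M$. That event has probability at most $(1+\phi)/M$, so a large $M$ gives (2).

Now put $A_j=\sum_{i=1}^jg_ig_i^*$ and $l_0=-N/\phi$. We construct $l_j$ so that $B_j=(A_j-l_jI)^{-1}$ is positive definite and has nonincreasing trace, starting from $\operatorname{tr}B_0=\phi$.

Form $R_j$ and $Y_j$ from $B_{j-1}$ and $g_j$. By the Sherman–Morrison formula, $B'=(A_j-l_{j-1}I)^{-1}\preceq B_{j-1}$ satisfies
$$\operatorname{tr}B'=\operatorname{tr}B_{j-1}-R_j\operatorname{tr}B_{j-1}^2 .$$

If $\|B_{j-1}\|>h$, set $l_j=l_{j-1}$. The trace then drops by at least $h^2Y_j/M$.

Otherwise set $l_j=l_{j-1}+d$, with $d=(1-\varepsilon)Y_j$. Since $d\|B'\|\le\varepsilon$, the matrix $B_j$ is positive definite, and
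$$\operatorname{tr}B_j-\operatorname{tr}B'\le\frac{d}{1-\varepsilon}\operatorname{tr}B'^2\le R_j\operatorname{tr}B_{j-1}^2 .$$
So the trace does not increase in this case either.

The $Y_j$ from steps of the first kind sum to at most $M\phi/h^2$. Therefore
$$\lambda_{\min}(A_k)>l_k\ge-\frac N\phi+(1-\varepsilon)\Big(\sum_{j\le k}Y_j-\frac{M\phi}{h^2}\Big).$$
The $Y_j$ lie in $[0,K]$, and their conditional means satisfy (2). Azuma's inequality completes the proof. ∎

## 4. Deterministic powers

For each $N$, let $q_i=q_i^{(N)}\ge0$, $i\ge1$, be a deterministic summable sequence. Put
$$A=\sum_iq_ig_ig_i^*,\qquad L_N(z)=\sum_if(q_iz).$$
The equation $L_N(z)=N$ is the noiseless effective-interference equation of Tse and Hanly [17].

**Proposition 6.** Suppose $L_N(z)/N\to\ell(z)$ for all $z>0$. Assume that $\ell$ is $C^1$, $\ell'>0$, $\ell(0+)=0$, $\ell(z)=o(z)$ as $z\to\infty$, and $\ell(\beta)=1$. Put $v=\beta\ell'(\beta)$.

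(a) $g_0^*A^{-1}g_0\to\beta$ almost surely.

(b) Let $m_N$ solve $L_N(m_N)=N$. Under the fading assumptions of Theorem 2,
$$\sqrt N\,(g_0^*A^{-1}g_0-m_N)/\beta\Rightarrow\mathcal N(0,\kappa+b/v).$$

Both statements also hold when $N$ runs through a subsequence.

*Proof.* The functions $L_N$ are concave, so $L_N/N\to\ell$ and $L_N'/N\to\ell'$ locally uniformly. In particular, $m_N$ exists for large $N$ and $m_N\to\beta$.

**Step 1: the smallest eigenvalue.** Since $\min(x,1)\le2f(x)$, for any $q_*>0$ we have
$$\#\{i:q_i\ge q_*\}\ge L_N(2\beta)-2\beta\sum_{q_i<q_*}q_i\ge L_N(2\beta)-4\beta q_*L_N(1/q_*).$$
We know that $\ell(2\beta)>1$ and that $q_*\ell(1/q_*)\to0$ as $q_*\to0$. So for some $q_*>0$ and $c_0>1$, this count eventually exceeds $\lceil c_0N\rceil$.

By Lemma 5, there are $a,\eta>0$ such that, for large $N$, each of the events
$$G=\{A\succeq aNI\},\qquad G_i=\{A-q_ig_ig_i^*\succeq aNI\}$$
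has probability at least $1-e^{-\eta N}$. In particular, $G$ holds eventually almost surely.

**Step 2: the regularized trace.** For $\sigma>0$, let $Q=(A+\sigma NI)^{-1}$, and let $Q_i$ be the same matrix with term $i$ omitted from $A$. Put
$$T=\operatorname{tr}Q,\qquad t=\mathbb ET,\qquad V_i=g_i^*Q_ig_i .$$
The Sherman–Morrison formula gives
$$
Q_i-Q=\frac{q_iQ_ig_ig_i^*Q_i}{1+q_iV_i},\qquad 0\le\Delta_i:=\operatorname{tr}Q_i-T\le\|Q_i\|, \tag{3}
$$
and taking the trace of $Q(A+\sigma NI)=I$ gives
$$N=\sigma NT+\sum_if(q_iV_i). \tag{4}$$

Fix $\sigma$. Changing row $k$ of the fading array changes only row and column $k$ of $A$. By Cauchy interlacing, it changes $T$ by at most $1/(\sigma N)$. McDiarmid's inequality over the $N$ rows gives
$$\mathbb P(|T-t|>x)\le2e^{-2\sigma^2Nx^2}.$$
Hence $T-t\to0$ almost surely and in $L^1$. Together with (3) and Lemma 4(ii), this gives $\sup_i\mathbb E|V_i-t|\to0$.

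Clearly $t\le1/\sigma$. Jensen's inequality in (4) gives
$$1\le\sigma t+N^{-1}L_N\big(t+1/(\sigma N)\big),$$
so $\liminf t>0$, because $\ell(0+)=0$. Since $|f(qV)-f(qt)|\le f(qt)|V-t|/t$, taking expectations in (4) yields $\sigma t+L_N(t)/N\to1$. Thus
$$T\to\zeta(\sigma)\quad\text{almost surely, where }\ \sigma\zeta(\sigma)+\ell(\zeta(\sigma))=1 .$$
As $\sigma\downarrow0$, we have $\zeta(\sigma)\to\beta$ and $(\beta-\zeta(\sigma))/\sigma\to\beta^2/v$.

**Step 3: removing the regularization.** On $G$,
$$
\frac{\sigma N\operatorname{tr}A^{-2}}{1+\sigma/a}\le\operatorname{tr}A^{-1}-T\le\sigma N\operatorname{tr}A^{-2}\le\frac\sigma{a^2}. \tag{5}
$$
Letting $N\to\infty$ and then $\sigma\downarrow0$ along a sequence, we obtain
$$\operatorname{tr}A^{-1}\to\beta,\qquad N\operatorname{tr}A^{-2}\to\beta^2/v\qquad\text{almost surely}. \tag{6}$$
Lemma 4(iii), applied to $A^{-1}\mathbf 1_G$, proves (a).

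From now on assume $\mathbb E|\xi|^4<\infty$.

**Step 4: $\operatorname{tr}A^{-1}=m_N+O_{\mathbb P}(1/N)$.** Take $\sigma=1/N$. Then $\|Q_i\|\le1$ always, and $\|Q_i\|\le1/(aN)$ on $G_i$. So $\mathbb E\|Q_i\|^p=O(N^{-p})$ for each fixed $p$, and likewise for $Q$. In particular $T$ is bounded in $L^2$, and (5) and (6) give $t\to\beta$.

By (3) and Lemma 4(i),
$$0\le\mathbb EV_i-t\le C/N,\qquad \mathbb E(V_i-t)^2\le C(N^{-1}+\operatorname{Var}T). \tag{7}$$
Equation (3) also gives the identity
$$
\Delta_i-\frac{q_i\operatorname{tr}Q_i^2}{1+q_it}
=\frac{f(q_it)}{t}\Big[g_i^*Q_i^2g_i-\operatorname{tr}Q_i^2-\Delta_i(V_i-t)\Big]. \tag{8}
$$
The second moment of $g_i^*Q_i^2g_i-\operatorname{tr}Q_i^2$ is at most $C\,\mathbb E\operatorname{tr}Q_i^4\le CN^{-3}$. Moreover,
$$\mathbb E\Delta_i^2(V_i-t)^2\le(aN)^{-2}\,\mathbb E(V_i-t)^2+CN^2e^{-\eta N}.$$
Off $G_i$ we used $\Delta_i\le1$, $V_i\le\|g_i\|^2$, and the independence of $g_i$ and $G_i$.

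The left side of (8) differs from $-T$ by a quantity that does not involve $g_i$. The Efron–Stein inequality holds for countably many independent variables by martingale convergence, and it gives
$$
\operatorname{Var}T\le C\sum_if(q_it)^2\,(N^{-3}+N^{-2}\operatorname{Var}T)\le CN^{-2}+CN^{-1}\operatorname{Var}T .
$$
Hence $\operatorname{Var}T=O(N^{-2})$.

Next use the identity
$$f(qV)-f(qt)=\frac{q(V-t)}{(1+qt)^2}-\frac{q^2(V-t)^2}{(1+qt)^2(1+qV)} .$$
With (7), it gives $|\mathbb Ef(q_iV_i)-f(q_it)|\le Cf(q_it)/N$. By (4), $L_N(t)=N+O(1)$, so $t-m_N=O(1/N)$. The claim now follows from (5).

**Step 5: the diagonal.** Define the seminorm $\omega(B)=\min_x\sum_k|B_{kk}-x|$. It satisfies $\omega(B)\le\operatorname{tr}B$ for $B\succeq0$.

Fix $\sigma$ and $K$. Define $\hat Q$ and $\hat Q_i$ as in Step 2, with weights $\hat q_i=\min(q_i,K)$. Then $\sum_i\hat q_i^2\le2K^2L_N(1/K)=O(N)$. By (3),
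$$0\le(\hat Q_i-\hat Q)_{kk}\le\hat q_i|(\hat Q_ig_i)_k|^2,$$
and the right side has second moment $O(\hat q_i^2N^{-4})$. Efron–Stein gives $\operatorname{Var}\hat Q_{kk}=O(N^{-3})$. Since $\mathbb E\hat Q_{kk}$ does not depend on $k$, it follows that $\omega(\hat Q)\to0$ in probability.

The matrix $\hat Q-Q$ is positive semidefinite, has norm at most $1/(\sigma N)$, and has rank at most $\#\{i:q_i>K\}\le2L_N(1/K)$. With (5), on $G$ we get
$$\omega(A^{-1})\le\omega(\hat Q)+\frac{2L_N(1/K)}{\sigma N}+\frac\sigma{a^2}.$$
Let $N\to\infty$, then $K\to\infty$, then $\sigma\to0$. This shows that $\omega(A^{-1})\to0$ in probability. Since $\operatorname{tr}A^{-1}\to\beta$ and $(A^{-1})_{kk}\le1/(aN)$ on $G$,
$$N\sum_k\big((A^{-1})_{kk}\big)^2\to\beta^2\quad\text{in probability}. \tag{9}$$

**Step 6: conclusion.** We use the central limit theorem for quadratic forms [18, Theorem 5.2 and the appendix by Baik and Silverstein]. It applies under our fading assumptions to Hermitian matrices $B_N$ that are independent of $g$ and uniformly bounded in norm. If $N^{-1}\sum_k(B_N)_{kk}^2\to a_1$ and $N^{-1}\operatorname{tr}B_N^2\to a_2$ in probability, then
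$$N^{-1/2}(g^*B_Ng-\operatorname{tr}B_N)\Rightarrow\mathcal N(0,\kappa a_1+ba_2).$$
Apply this to $B_N=NA^{-1}\mathbf 1_G$. Equations (6) and (9), with Step 4, prove (b). ∎

## 5. Proof of Theorem 1

Take $q_i=(NW_i/s(x_i))^\gamma$ for the interferers in the window. Then
$$\beta_N=g_0^*A^{-1}g_0,\qquad L_N(z)=\sum_iF_z(s(x_i)/N,W_i).$$
Finiteness of $L_N(1)$ implies that $(q_i)$ is summable. When $c<\infty$ or $\mathbb EW<\infty$, the function $\ell_c$ satisfies the hypotheses of Proposition 6.

After conditioning on the geometry, it therefore suffices to prove $L_N(z)/N\to\ell_c(z)$. By monotonicity we need only consider rational $z$.

The following lemma is a planar analogue of Assani's $L\log L$ counting theorem, discussed in [19].

**Lemma 7.** Let $\mu$ be a random measure on $\mathbb R^2\times(0,\infty)$, stationary and ergodic under translations of $\mathbb R^2$, with mean measure $\rho\,dx\otimes\operatorname{Law}(W)$. Then
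$$\frac1N\int_{s(x)\le n}F_z(s(x)/N,w)\,\mu(dx,dw)\to\ell_c(z).$$
The convergence is almost sure if $c<\infty$ or $\mathbb E[W\log^+W]<\infty$. It holds in probability if $\mathbb EW<\infty$.

*Proof.* For a Borel set $E$, put $M_E(r)=r^{-1}\mu\{s(x)\le r,\ w\in E\}$. Apply Wiener's pointwise and maximal ergodic theorems [20] to the stationary field $x\mapsto\mu(B(x,1)\times E)$. They give
$$
M_E(r)\to\mathbb P(W\in E)\ \text{ a.s.},\qquad
\mathbb P\Big(\sup_{r\ge1}M_E(r)>y\Big)\le\frac{C\,\mathbb P(W\in E)}y . \tag{10}
$$

Let $\mu_N$ be the image of $\mu/N$ under $(x,w)\mapsto(s(x)/N,w)$. Apply the first part of (10) to $E=(0,\infty)$ and to intervals with rational endpoints. Almost surely, $\mu_N\to du\otimes\operatorname{Law}(W)$ weakly on $[0,K]\times(0,\infty)$ for every finite $K$. Since $F_z$ is bounded and continuous, this settles the case $c<\infty$.

For $c=\infty$ we must control
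$$R_N(K)=\int_{u>K}F_z\,d\mu_N .$$
Its mean is $\int_K^\infty\mathbb EF_z(u,W)\,du$, which tends to 0 as $K\to\infty$ if $\mathbb EW<\infty$. This proves convergence in probability.

For almost sure convergence, let $E_0=(0,1]$ and $E_j=(2^{j-1},2^j]$ for $j\ge1$. Put $M_j^*=\sup_{r\ge1}M_{E_j}(r)$. For $K\ge1$, the function $u\mapsto F_z(\max(u,K),2^j)$ is nonincreasing and is constant on $[0,1]$. Integrating over its level sets gives
$$\sup_NR_N(K)\le\sum_jM_j^*I_j(K),\qquad I_j(K)=\int_0^\infty F_z(\max(u,K),2^j)\,du .$$
Here $I_j(K)\le C2^j$, and $I_j(K)\to0$ as $K\to\infty$. By (10),
$$\mathbb E\min(2^jM_j^*,1)\le2^{-j}+\int_{2^{-j}}^1\frac{C2^j\,\mathbb P(W\in E_j)}y\,dy\le2^{-j}+Cj2^j\,\mathbb P(W\in E_j).$$
This is summable when $\mathbb E[W\log^+W]<\infty$. Then $\sum_j2^jM_j^*<\infty$ almost surely, and dominated convergence gives $\sup_NR_N(K)\to0$. ∎

**The model (Erg).** Apply Lemma 7 to the marked point process. Adding or removing finitely many points changes $L_N$ by $O(1)$. This proves (a) for (Erg).

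For (b), every subsequence has a further subsequence along which $L_N/N\to\ell_\infty$ almost surely. Proposition 6 applies along that subsequence.

For (c), note that $\beta_N$ decreases when the window grows. Compare with windows of ratio $c'\in(1,\infty)$, to which (a) applies. Since $\ell_1(z)<1$ for every $z$, we have $\beta(c')\to\infty$ as $c'\downarrow1$. If $\mathbb EW=\infty$, then $\ell_{c'}(z)\uparrow\infty$ as $c'\to\infty$ for every $z$, so $\beta(c')\to0$.

**The other three models.** Let $\Lambda_N(z)=\mathbb E[L_N(z)\mid\Pi]$, with trivial conditioning in (Hex) and (Ind). In (Ind), $\Lambda_N=N\ell_{c_N}$. In (Hex) and (Poi),
$$\Lambda_N(z)=\rho\int_{s(x)\le n}F_z\big(s(x)/N,w(D(x))\big)\,dx .$$

In (Poi), deleting the base station at the origin changes $D$ only on the cell of the origin. It therefore changes $\Lambda_N$ by at most $\rho$ times the area of that cell, which is almost surely finite. After this deletion, Lemma 7 applies to the image of $\rho\,dx$ under $x\mapsto(x,w(D(x)))$. As $W$ has all moments, $\Lambda_N/N\to\ell_c$ almost surely.

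In (Hex) we prove more. Locally uniformly in $z$,
$$\Lambda_N(z)=N\ell_{c_N}(z)+O(N^{1/3}). \tag{11}$$
Let $H$ be the cell of the origin, and put $h_x(y)=F_z(s(y)/N,w(|x|))\mathbf 1\{s(y)\le n\}$. Then
$$\Lambda_N(z)=\rho\int_H\sum_{y\in x+\Pi}h_x(y)\,dx .$$
For $0<t<1$, the set $\{h_x>t\}$ is a disc of radius at most $C\sqrt N\,t^{-1/\alpha}$. By the classical lattice-point estimate [21], a disc of radius $r$ contains $\pi r^2/|H|+O(1+r^{2/3})$ lattice points, uniformly in its centre. Integrating over $t$ gives
$$\sum_{y\in x+\Pi}h_x(y)=\frac1{|H|}\int_{\mathbb R^2}h_x+O(N^{1/3}).$$
Integrating over $x\in H$ gives (11).

Thus $\Lambda_N/N\to\ell_c$ almost surely in all three models. Given $\Pi$, the variable $L_N(z)$ is an i.i.d. sum or a Poisson sum of terms in $[0,1]$. Bernstein's inequality gives
$$\mathbb P\big(|L_N(z)-\Lambda_N(z)|>\varepsilon N\mid\Pi\big)\le2\exp\Big(-\frac{\varepsilon^2N^2}{2\Lambda_N(z)+\varepsilon N}\Big).$$
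By Borel–Cantelli, $L_N/N\to\ell_c$ almost surely, however the user positions for different $N$ are coupled. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Put $z_N=\beta(c_N)$, so that $z_N\to\beta$. We separate the contributions of the fading, the users and the base stations:
$$
S_1=\frac{\sqrt N(\beta_N-m_N)}\beta,\qquad
S_2=\frac{L_N(z_N)-\Lambda_N(z_N)}{\sqrt N},\qquad
S_3=\frac{\Lambda_N(z_N)-N}{\sqrt N}.
$$
We ignore the events of vanishing probability on which $\beta_N=\infty$ or $m_N$ is undefined.

**Fading.** By Section 5 and Proposition 6(b), for almost every geometry the conditional law of $S_1$ tends to $\mathcal N(0,\kappa+b/v)$.

**Users.** Since $F_z^2=F_z-z\,\partial_zF_z$,
$$
\operatorname{Var}(S_2\mid\Pi)=\frac{\Lambda_N(z_N)-z_N\Lambda_N'(z_N)}N-\frac{\Lambda_N(z_N)^2}{nN}.
$$
The last term is absent if $n=\infty$. By concavity, $\Lambda_N'/N\to\ell_c'$ locally uniformly, so this variance tends almost surely to $1-v-1/c$.

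The summands of $L_N(z_N)$ lie in $[0,1]$. Hence each conditional cumulant of $L_N(z_N)$ is $O(\Lambda_N(z_N))=O(N)$. The conditional cumulants of $S_2$ of order at least 3 therefore tend to zero. Almost surely, the conditional law of $S_2$ tends to $\mathcal N(0,1-v-1/c)$.

**Base stations.** In (Ind), $S_3=0$. In (Hex), $S_3\to0$ by (11). It remains to prove that $S_3\Rightarrow\mathcal N(0,\tau^2)$ in (Poi).

As in Section 5, we may delete the base station at the origin. Then $D(\cdot)$ is stationary and $\mathbb E\Lambda_N(z_N)=N$.

Let $\psi_1,\psi_2$ be bounded and let $r=|x-y|/2$. The variables $\psi_1(D(x))\mathbf 1\{D(x)<r\}$ and $\psi_2(D(y))\mathbf 1\{D(y)<r\}$ depend on $\Pi$ in disjoint discs, so they are independent. The discarded parts have $L^2$ norm at most $\|\psi_j(D)\|_4\,e^{-\lambda\pi r^2/4}$. Hence
$$
\big|\operatorname{Cov}\big(\psi_1(D(x)),\psi_2(D(y))\big)\big|\le2\|\psi_1(D)\|_4\|\psi_2(D)\|_4\,e^{-\lambda\pi|x-y|^2/16}. \tag{12}
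$$
Integrating this bound gives, for an integrable family $(\psi_x)$,
$$\operatorname{Var}\int\psi_x(D(x))\,dx\le C\int\|\psi_x(D)\|_4^2\,dx. \tag{13}$$

Fix finite $K<c$ and $r_0$, and put
$$\hat\varphi_u(r)=\varphi_u(\min(r,r_0))\mathbf 1\{u\le K\},\qquad \hat\Lambda_N=\rho\int\hat\varphi_{s(x)/N}(D(x))\,dx .$$
Since $W$ has all moments, the $L^4$ norms of $F_{z_N}(u,W)$ and $\hat\varphi_u(D)$ are at most $C\min(1,u^{-\gamma})$. By (13) and dominated convergence,
$$
\limsup_N\frac1N\operatorname{Var}\big(\Lambda_N(z_N)-\hat\Lambda_N\big)\le C\int_0^c\|\varphi_u(D)-\hat\varphi_u(D)\|_4^2\,du. \tag{14}
$$
The right side tends to 0 as $K\uparrow c$ and $r_0\to\infty$.

By stationarity,
$$
\operatorname{Var}\hat\Lambda_N=\rho^2\iint\operatorname{Cov}\big(\hat\varphi_{s(x)/N}(D(0)),\hat\varphi_{s(x+y)/N}(D(y))\big)\,dy\,dx .
$$
Substitute $x=\sqrt Nx'$ and use (12) for domination. This gives
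$$
\frac{\operatorname{Var}\hat\Lambda_N}N\to\hat\tau^2:=\rho\int_0^K\!\int_{\mathbb R^2}\operatorname{Cov}\big(\hat\varphi_u(D(0)),\hat\varphi_u(D(y))\big)\,dy\,du .
$$

We now use the dependency-graph argument of Janson [22]. Split $\hat\Lambda_N$ into integrals over $O(N)$ unit squares. Each integral is bounded and depends only on $\Pi$ within distance $r_0$ of its square. A joint cumulant of $k$ such integrals vanishes unless their enlarged squares form a connected set. There are $O(N)$ connected $k$-tuples, so every cumulant of $\hat\Lambda_N$ is $O(N)$. Therefore
$$(\hat\Lambda_N-\mathbb E\hat\Lambda_N)/\sqrt N\Rightarrow\mathcal N(0,\hat\tau^2).$$

Let $K\uparrow c$ and $r_0\to\infty$. By (12), (14) and dominated convergence, $S_3$ converges to a centred normal law with variance
$$\rho\int_0^c\!\int_{\mathbb R^2}\operatorname{Cov}\big(\varphi_u(D(0)),\varphi_u(D(y))\big)\,dy\,du<\infty .$$
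To see that this equals (1), write $\varphi_u(D)=\varphi_u(0)+\int\mathbf 1\{D>r\}\,d\varphi_u(r)$ and use
$$\mathbb P(D(0)>r,\ D(y)>r')=e^{-\lambda|B(0,r)\cup B(y,r')|}.$$

**Combining the three terms.** The pair $(S_2,S_3)$ is a function of the geometry, and $S_3$ is a function of $\Pi$. The conditional limits of $S_1$ and $S_2$ are deterministic. Conditioning successively in the joint characteristic function shows that $(S_1,S_2,S_3)$ converges to a vector of independent normal variables.

Since $L_N(m_N)=N$ and $L_N'/N\to\ell_c'$ locally uniformly, the mean value theorem gives
$$\sqrt N\Big(\frac{\beta_N}{z_N}-1\Big)=S_1-\frac{S_2+S_3}v+o_{\mathbb P}(1).$$
The limiting variance is
$$\kappa+\frac bv+\frac{1-v-1/c+\tau^2}{v^2}=\Sigma^2 .\qquad∎$$

## 7. Proof of Theorem 3

We use the noiseless case of the formula of Gao, Smith and Clark [6]. For Rayleigh fading and finitely many fixed received powers $p_i$,
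$$\mathbb P(Z_N>z)=\frac{\sum_{k<N}e_k(p)\,z^k}{\prod_i(1+p_iz)},$$
where $e_k$ is the $k$-th elementary symmetric polynomial. Equivalently, $\mathbb P(Z_N\le z)$ is the probability of at least $N$ successes in independent trials with success probabilities $f(p_iz)$. This form extends to summable sequences by taking limits.

Multiplying all powers by a constant only rescales $z_N$. So we may assume that the uncapped power at $x$ is $D(x)^\alpha$. As in [8], Poisson thinning then gives, in uncapped (Poi),
$$
\mathbb P(Z_N\le z\mid\Pi)=\mathbb P\big(\operatorname{Poisson}(\rho I(z))\ge N\mid\Pi\big),\qquad
I(z)=\int_{\mathbb R^2}f\Big(\frac{zD(x)^\alpha}{|x|^\alpha}\Big)dx. \tag{15}
$$
By Markov's inequality, for every $t>0$,
$$\mathbb P(Z_N\le z)\le(1+t/\rho)^{-N}\,\mathbb Ee^{tI(z)}. \tag{16}$$

In (Hex) and capped (Poi), the same formulas hold with the corresponding powers. These powers are bounded, so $I(z)\le Cz^\delta$ deterministically. In (Ind) they hold with $\rho I(z)=\ell_\infty(z)=Cz^\delta$. Since $z_N^\delta=o(N)$ and $t$ is arbitrary, the limit is $-\infty$ in these three cases.

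It remains to treat uncapped (Poi).

**Upper bound.** Fix $0<t<\lambda$ and a positive integer $k$ with $\alpha(k-1)>2k$. Put $J=\lceil z^{1/\alpha}\rceil$ and
$$\mathcal B_j=[-J2^{kj},J2^{kj}]^2,\qquad j\ge0 .$$
Tile $\mathcal B_{j+1}\setminus\mathcal B_j$ by squares of side $2^j$. Both the area of this shell and its number of tiles are at most $CJ^24^{kj}$.

If one of these tiles contains a base station, then $D\le\sqrt2\,2^j$ on it. The integrand in (15) is then at most $2^\gamma2^{-\alpha(k-1)j}$ on that tile. By the choice of $k$, the square $\mathcal B_0$ and all the occupied tiles together contribute at most $CJ^2$. Hence
$$I(z)\le CJ^2+\sum_{\text{tiles }S}|S|\,\mathbf 1\{S\cap\Pi=\emptyset\}.$$
The indicators are independent, with means $e^{-\lambda|S|}$. Therefore
$$\log\mathbb Ee^{tI(z)}\le CtJ^2+CJ^2\sum_{j\ge0}4^{kj}e^{-(\lambda-t)4^j}\le C_tJ^2 .$$
For $z=z_N$ we have $J^2=o(N)$. Apply (16) and let $t\uparrow\lambda$ to obtain
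$$\limsup_N\frac1N\log\mathbb P(Z_N\le z_N)\le-\log(1+\lambda/\rho).$$

**Lower bound.** Define $R$ by $\pi R^2=N/(\rho+\lambda)$, and fix $\varepsilon\in(0,1)$. With probability $e^{-\lambda N/(\rho+\lambda)}$, the only base station in $B(0,R)$ is the origin.

On this event, $D(x)\ge\varepsilon|x|$ for $|x|\le(1-\varepsilon)R$. Since $f(\varepsilon^\alpha z_N)\to1$, for large $N$ we get
$$\rho I(z_N)\ge m:=(1-\varepsilon)^3\frac{\rho N}{\rho+\lambda}.$$
By (15) and the monotonicity of Poisson tails in the mean,
$$\mathbb P(Z_N\le z_N)\ge e^{-\lambda N/(\rho+\lambda)}\,e^{-m}\frac{m^N}{N!}.$$
Apply Stirling's formula and let $\varepsilon\downarrow0$. This gives
$$
\liminf_N\frac1N\log\mathbb P(Z_N\le z_N)\ge-\frac\lambda{\rho+\lambda}-\frac\rho{\rho+\lambda}+1+\log\frac\rho{\rho+\lambda}=-\log\Big(1+\frac\lambda\rho\Big).\qquad∎
$$
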